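# Large solutions of the singular $p$-Laplace flow: a short existence proof and a partial repair of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Moll and Petitta states that, for $1<p<2$ and every nonnegative $u_0\in L^1_{loc}(\Omega)$, the equation $u_t=\Delta_pu$ has exactly one entropy solution with initial value $u_0$ and boundary value $+\infty$. We give a short proof of existence, at full strength, from one local inequality. We show that the published proof of uniqueness passes through a false inequality. By a different argument we prove uniqueness for all integrable data, for two classes of nonintegrable data, and for generic locally integrable data. We do not obtain uniqueness for every locally integrable datum.

## 1. Introduction

Let $1<p<2$, let $\Omega\subset\mathbb R^N$ be a bounded open set with Lipschitz boundary, and let $Q=(0,T)\times\Omega$. Write
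$$A(\xi)=|\xi|^{p-2}\xi,\quad T_kr=\min(r,k),\quad d(x)=\operatorname{dist}(x,\partial\Omega),\quad \alpha=\frac p{2-p},\quad\beta=\frac1{2-p}.$$
Let $X$ be the complete metric space of nonnegative functions in $L^1_{loc}(\Omega)$, and let $\|\cdot\|_1$ be the norm of $L^1(\Omega)$. We study
$$u_t=\Delta_pu\ \text{ in }Q,\qquad u=+\infty\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0)=u_0\in X.$$
All solutions are nonnegative. As in [MP], the gradient of such a function is defined by $\nabla T_ku=1_{\{u<k\}}\nabla u$. It vanishes a.e. on each level set of $u$.

**Definition** ([MP, Definition 3.1]). A function $0\le u\in C([0,T];L^1_{loc}(\Omega))$ is an *entropy large solution* if $A(\nabla u)\in L^1_{loc}(Q)$ and
$$k-T_ku\in L^p(0,T;W^{1,p}_0(\Omega))\quad\text{for all }k>0,\tag{B}$$
$$\partial_t\Theta(u)-\operatorname{div}\big(\theta(u)A(\nabla u)\big)+\theta'(u)|\nabla u|^p=0\quad\text{in }\mathcal D'(Q).\tag{R}$$
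Here $\Theta'=\theta$, and $\theta$ is any continuous nondecreasing function on $[0,\infty)$ that is differentiable outside a finite set and eventually constant. These are the functions written $S(T_h(\cdot)-T_h(l))$ in [MP].

### Known results

DiBenedetto and Herrero [DH] treated the Cauchy problem in $\mathbb R^N$ with locally integrable data. Bonforte, Iagar and Vázquez [BIV] constructed continuous large solutions for $u_0\in L^r_{loc}$ with $r\ge1$ and $r>N(2-p)/p$, and found the boundary rate $t^\beta d^{-\alpha}$. They remark that no complete uniqueness result is known for their extended large solutions.

Moll and Petitta [MP, Theorem 3.1] state existence and uniqueness for every $u_0\in X$. I know of no other proof of this statement. Their existence proof uses:

- the local estimates and convergence results of [LeP], which rest on Simon's compactness theorem;
- the boundary estimates of [BIV];
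- strong convergence of truncations, obtained by Landes regularization as in [LP].

Their separate theorem for $p=1$ is not considered here.

### Results

**Theorem 1 (existence).** For every $u_0\in X$ there is an entropy large solution $t\mapsto\underline S_tu_0$ with datum $u_0$. It lies below every entropy large solution with datum at least $u_0$, and
$$\|(\underline S_tu_0-\underline S_tv_0)^+\|_1\le\|(u_0-v_0)^+\|_1.\tag{1}$$

The proof uses none of the tools listed above. Apart from elementary analysis, it needs only Hardy's inequality and the solvability of the Dirichlet problem with bounded data.

**Theorem 2 (contraction).** For every $u_0\in X$ there is also a largest entropy large solution $\overline Su_0$. Any two entropy large solutions satisfy
$$\|(u(t)-v(t))^+\|_1\le\|(u(s)-v(s))^+\|_1,\qquad 0<s\le t\le T.\tag{2}$$

**Theorem 3 (uniqueness).** The entropy large solution with datum $u_0\in X$ is unique in each of these cases:

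- (a) $u_0\in L^1(\Omega)$.
- (b) $u_0\ge\varepsilon d^{-\alpha}$ near $\partial\Omega$ for some $\varepsilon>0$.
- (c) $\Omega$ satisfies a uniform exterior ball condition, and $d^\gamma u_0\to c$ as $d\to0$ for some $c,\gamma>0$.

Moreover, the data for which uniqueness holds form a dense $G_\delta$ subset of $X$.

**Where this falls short.** Theorem 3 does not cover every $u_0\in X$, so it is weaker than the uniqueness statement of [MP]. Section 6 shows that the argument given there fails, even for bounded data. I have neither a proof nor a counterexample for the remaining data. To my knowledge, the arguments below are the first valid proofs of Theorems 2 and 3.

**Sources of ideas.** Describing a solution through its truncations comes from the theories of renormalized and superparabolic solutions [DMOP, KL]. Local estimates for differences go back to [DH]. Convergence of gradients in measure is used as in [B+]. The use of homogeneity follows [BC]. Comparison with $(1+\varepsilon)v$, and of minimal with maximal solutions, is classical for large solutions [LN, AV].

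## 2. Tools

For $\xi,\eta\in\mathbb R^N$ put $D(\xi,\eta)=(A(\xi)-A(\eta))\cdot(\xi-\eta)$. We use the standard inequalities for $1<p<2$:
$$|A(\xi)-A(\eta)|^{p'}\le C\,D(\xi,\eta),\qquad|\xi-\eta|^2\le C(|\xi|+|\eta|)^{2-p}D(\xi,\eta).\tag{3}$$

**Lemma 1 (chain rule).** Let $W\in L^\infty(Q)$ with $\nabla W\in L^p_{loc}(Q)$. Suppose that $W_t=\operatorname{div}G+\mu-\nu$, where $G\in L^{p'}_{loc}(Q)$ and $\mu,\nu\ge0$ are Radon measures. If $H'$ is Lipschitz and $0\le H'\le L$, then
$$-L\nu\le\partial_tH(W)-\operatorname{div}(H'(W)G)+G\cdot\nabla H'(W)\le L\mu.$$

*Proof.* Mollify the equation in $(t,x)$ and multiply by $H'(W_\epsilon)$. This gives the assertion for $W_\epsilon,G_\epsilon,\mu_\epsilon,\nu_\epsilon$. Locally, $W_\epsilon\to W$ in $L^p$, $G_\epsilon\to G$ in $L^{p'}$, and $\nabla H'(W_\epsilon)\rightharpoonup\nabla H'(W)$ in $L^p$. So every term converges in $\mathcal D'(Q)$. ∎

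A *subsolution* is a function $a\in L^\infty(Q)\cap C([0,T];L^1(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$ with $a_t\le\Delta_pa$ in $\mathcal D'(Q)$. *Supersolutions* satisfy the reverse inequality.

**Lemma 2 (weak comparison).** Let $a$ be a subsolution and $b$ a supersolution, with $(a-b)^+\in L^p(0,T;W_0^{1,p})$. Then
$$\|(a-b)^+(t)\|_1\le\|(a-b)^+(0)\|_1,\qquad\iint_{\{a>b\}}D(\nabla a,\nabla b)\le\frac12\int_\Omega\big((a-b)^+(0)\big)^2.$$

*Proof.* Apply Lemma 1 with $W=a-b$, $G=A(\nabla a)-A(\nabla b)$, $\mu=0$ and $H(r)=\int_0^r\min(s^+,\sigma)\,ds$. Test in space with $\zeta_\delta=\min(1,(d/\delta-1)^+)$.

The term containing $\nabla\zeta_\delta$ is at most $2\iint_{\{d<2\delta\}}|G|\,W^+/d$. It tends to zero with $\delta$, by Hardy's inequality $\|f/d\|_p\le C\|\nabla f\|_p$ on $W^{1,p}_0(\Omega)$. Hence
$$\int_\Omega H(W(t))+\int_0^t\!\!\int_{\{0<W<\sigma\}}D(\nabla a,\nabla b)\le\int_\Omega H(W(0)).$$
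For the first assertion, divide by $\sigma$ and let $\sigma\to0$. For the second, take $\sigma$ large. ∎

Call $0\le u\in C([0,T];L^1_{loc}(\Omega))$ a *solution* if:

- every $T_ku$ is a supersolution;
- $A(\nabla u)\in L^1_{loc}(Q)$ and $u_t=\operatorname{div}A(\nabla u)$ in $\mathcal D'(Q)$.

Call it a *large solution* if (B) also holds. Both classes are preserved, on the corresponding time intervals, by
$$u\mapsto\lambda u(\lambda^{p-2}t+\tau)+M\qquad(\lambda>0,\ M\ge0).\tag{4}$$

For a solution, the measures $\mu_k=\partial_tT_ku-\Delta_pT_ku$ tend in $\mathcal D'(Q)$ to $u_t-\operatorname{div}A(\nabla u)=0$. Since they are nonnegative,
$$\mu_k(E)\to0\quad\text{for every compact }E\subset Q.\tag{5}$$
This observation replaces the strong convergence of truncations.

**Lemma 3.** Let $0\le u\in C([0,T];L^1_{loc})$, with $A(\nabla u)\in L^1_{loc}(Q)$ and $T_ku\in L^p(0,T;W^{1,p})$ for all $k$. Then $u$ is a solution if and only if (R) holds. In particular, the large solutions are exactly the entropy large solutions.

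*Proof.* Assume (R). The choice $\theta=1$ gives the equation. By linearity we may also take $\theta(r)=1-\min((r-k)^+/\sigma,1)$, for which $\theta'\le0$. Letting $\sigma\to0$ gives $\mu_k\ge0$.

Conversely, let $u$ be a solution. Adding a constant to $\theta$, we may assume $\theta\ge0$. If $\theta$ is Lipschitz, apply Lemma 1 to $W=T_ku$ and $H=\Theta$, and let $k\to\infty$ using (5). A general admissible $\theta$ is absolutely continuous. Replace $\theta'$ by $\min(\theta',n)$ and use monotone convergence. ∎

Now define a convex $C^1$ function $j$ by
$$j(r)=0\quad(r\le0),\qquad j''(r)=(1+r)^{-p'/2}\quad(r>0).$$
Since $p'>2$, the derivative $j'$ is bounded, and $j(r)$ is comparable to $\min(r^2,r)$ for $r>0$. For $R\ge1$ put $J(r)=R^2j(r/R)$. Then
$$(J')^p(J'')^{1-p}\le C(p)\,J^{p/2}\quad\text{on }(0,\infty).\tag{6}$$
Indeed, for $R=1$ both sides are comparable to $\min(r^p,r^{p/2})$, and both scale by $R^p$. As $R\to\infty$, we have $J\uparrow(r^+)^2/2$ and $J'\uparrow r^+$.

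**Lemma 4 (local inequality).** Let $u,v$ be solutions and $w=u-v$. For $\delta>0$ put $\psi=(d-\delta)^+$ and $\zeta=\psi^{2\alpha}$. Then, with $C=C(p)$,
$$\int J(w(t))\zeta+\frac12\int_0^t\!\!\int J''(w)D(\nabla u,\nabla v)\zeta\le\int J(w(0))\zeta+C\int_0^t\!\!\int\big(J(w)\zeta\big)^{p/2}.\tag{7}$$

*Proof.* Apply Lemma 1 to $W=T_ku-T_kv$, $G=A(\nabla T_ku)-A(\nabla T_kv)$ and $H=J$. Test with $\chi(t)\zeta(x)$, where $0\le\chi\in C_c^\infty(0,T)$. Where $W>0$ and $\zeta>0$, Young's inequality and (3) give
$$J'(W)|G||\nabla\zeta|\le\tfrac12J''(W)\,(G\cdot\nabla W)\,\zeta+C\,J'(W)^pJ''(W)^{1-p}|\nabla\zeta|^p\zeta^{1-p}.$$
Since $2\alpha-p=\alpha p$, we have $|\nabla\zeta|^p\zeta^{1-p}\le C\zeta^{p/2}$. By (6), the last term is at most $C(J(W)\zeta)^{p/2}$.

Absorb the first term and let $k\to\infty$. The measure term vanishes by (5). Fatou's lemma applies to the term with $J''$. Dominated convergence applies to the others, because $|W|\le|w|$ and $J$ is Lipschitz. Finally let $\chi\to1_{(0,t)}$. ∎

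## 3. Existence

**Lemma 5 (monotone limits).** Let $(u_n)$ be a monotone sequence of solutions with $u_n(0)\to u_0$ in $X$. Suppose that, for each $k$, we have $k-T_ku_n\in L^p(0,T;W^{1,p}_0)$ for all large $n$. Then $u_n$ converges in $C([0,T];L^1_{loc})$ to a large solution.

*Proof.* Fix a compact $K\subset\Omega$ and put $Q_K=(0,T)\times K$. Use (7) with $R=1$, $v=0$ and $\delta$ small. Since $y^{p/2}\le1+y$, Gronwall's lemma gives
$$\sup_t\int_Ku_n(t)+\iint_{Q_K}(1+u_n)^{-p'/2}|\nabla u_n|^p\le C_K.\tag{8}$$
By monotonicity, $u^*=\sup_nu_n\in L^1(Q_K)$, and $u_n$ converges to some $u$ a.e. and in $L^1(Q_K)$, for every $K$.

Next apply (7), with $R=1$, to the larger and the smaller of $u_m,u_n$. The right side tends to zero as $m,n\to\infty$. Hence $u_n\to u$ in $C([0,T];L^1(K))$, and
$$(1+u^*)^{-p'/2}D(\nabla u_m,\nabla u_n)\to0\quad\text{in }L^1(Q_K).$$
The gradients are bounded in measure by (8). So by (3) they are Cauchy in measure on $Q_K$.

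Lemma 2 with $a=k$ and $b=T_ku_n$ gives, for large $n$,
$$\iint_Q|\nabla T_ku_n|^p\le\tfrac12k^2|\Omega|.\tag{9}$$
Thus $k-T_ku_n\rightharpoonup k-T_ku$ in $L^p(0,T;W_0^{1,p})$. This proves (B). It also identifies the limit in measure of $\nabla u_n$ as $\nabla u$ on each set $\{u<k\}$.

For measurable $E\subset Q_K$, Hölder's inequality and (8) give
$$\iint_E|\nabla u_n|^{p-1}\le C_K^{1/p'}\Big(\iint_E(1+u^*)^{p/2}\Big)^{1/p}.$$
By Vitali's theorem, $A(\nabla u_n)\to A(\nabla u)$ in $L^1(Q_K)$. Likewise $A(\nabla T_ku_n)\to A(\nabla T_ku)$, since $\nabla u=0$ a.e. on $\{u=k\}$. The equation and the inequalities $\partial_tT_ku_n\ge\Delta_pT_ku_n$ therefore pass to the limit. ∎

**Proof of Theorem 1.** By the classical theory of monotone operators [L, Chapter 2] and the maximum principle, $u_t=\Delta_pu$ has a distributional solution $u_n$ with
$$u_n-n\in L^p(0,T;W^{1,p}_0)\cap C([0,T];L^2),\qquad u_n(0)=T_nu_0,\qquad0\le u_n\le n.$$
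Lemma 1 gives (R) for Lipschitz $\theta$. So $u_n$ is a solution, by the first part of the proof of Lemma 3.

By Lemma 2, $u_n\le u_{n+1}$. By Lemmas 5 and 3, $\underline Su_0:=\lim u_n$ is an entropy large solution with datum $u_0$.

If $v$ is a large solution with $v(0)\ge u_0$, Lemma 2 gives $u_n\le T_nv$, and so $\underline Su_0\le v$. Finally, (1) holds for the approximations by Lemma 2, and passes to the limit by Fatou's lemma. ∎

The construction does not depend on $T$, so $\underline S_tu_0$ is defined for all $t\ge0$. Lemma 2 also shows that
$$\text{every subsolution $a$ with $a(0)\le u_0$ satisfies }a\le\underline Su_0,\tag{10}$$
because $a\le u_n$ as soon as $n\ge\sup a$.

## 4. Comparison

**Lemma 6 (lower bound).** There is $c=c(p,\Omega)>0$ with the following property. If $\tau\ge0$ and $u_0\ge\tau^\beta d^{-\alpha}$, then $\underline S_tu_0\ge c(t+\tau)^\beta d^{-\alpha}$.

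*Proof.* Fix $m\ge\alpha$ so large that $\kappa=m^{p-1}\big((m+1)(p-1)-N+1\big)>0$. Fix $a\in(0,1]$ with $\beta a^{2-p}\le\kappa$. For $y\notin\overline\Omega$ put $r=\operatorname{dist}(y,\Omega)$, $\rho=|x-y|$ and
$$B(t,x)=a(t+\tau)^\beta r^{m-\alpha}\rho^{-m}\le a(t+\tau)^\beta\rho^{-\alpha}.$$
Then $B$ is bounded on $Q$, $B(0)\le u_0$, and
$$B_t=\frac{\beta B}{t+\tau}\le\beta a^{2-p}B^{p-1}\rho^{-p}\le\kappa B^{p-1}\rho^{-p}=\Delta_pB.$$
So $B\le\underline Su_0$ by (10).

Since $\Omega$ is Lipschitz, there is $b>0$ such that each $x\in\Omega$ admits a rational point $y\notin\overline\Omega$ with $r\ge b\,d(x)$ and $\rho\le2d(x)$. Take the supremum over rational $y$. ∎

**Proposition 7.** Let $u,v$ be solutions with $u(0)\le v(0)$, and suppose that $v\ge c\,d^{-\alpha}$ in $Q$ for some $c>0$. Then $u\le v$.

*Proof.* We let the parameter $\lambda$ in (4) grow slowly in time. This creates a source term that absorbs the error in (7). Fix $\varepsilon>0$ and put
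$$\lambda(t)=1+\varepsilon t,\qquad g(t)=\int_0^t\lambda^{p-2}\le t,\qquad w(t)=u(t)-\lambda(t)v(g(t)).$$
We claim that
$$\int J(w(t))\zeta+\varepsilon\int_0^t\!\!\int J'(w(s))\,v(g(s))\,\zeta\,dx\,ds\le C\int_0^t\!\!\int(J(w)\zeta)^{p/2}.\tag{11}$$

To see this, let $t_i=it/n$, let $\lambda_n=\lambda(t_i)$ on $[t_i,t_{i+1})$, and let $g_n(s)=\int_0^s\lambda_n^{p-2}$. By (4), $\lambda_n\,v\circ g_n$ is a solution on each subinterval, so (7) applies there. The quantity $\int J(u-\lambda_n\,v\circ g_n)\zeta$ starts at zero. At each $t_i$ with $i\ge1$, it drops by
$$\int_{\lambda(t_{i-1})}^{\lambda(t_i)}\int J'\big(u(t_i)-\ell\,v(g_n(t_i))\big)\,v(g_n(t_i))\,\zeta\,dx\,d\ell.$$
The inner integral is a continuous function of $(t_i,g_n(t_i),\ell)$, because $u,v\in C([0,T];L^1_{loc})$ and $J'$ is bounded and continuous. Summing over $i$ and letting $n\to\infty$ gives (11).

By (11) and Gronwall's lemma, $\int J(w(t))\zeta$ is bounded independently of $R$ and $t$. Let $R\to\infty$ and put $z=w^+\psi^\alpha$. Then $z\in L^\infty(0,T;L^2)$ and
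$$\frac12\int z(t)^2+\varepsilon c\int_0^t\!\!\int z\,(\psi/d)^\alpha\le C\int_0^t\!\!\int z^p.$$
On $\{d\ge2\delta\}$ we have $\psi/d\ge1/2$. There we use
$$Cz^p\le\varepsilon c\,2^{-\alpha}z+C_\varepsilon z^2,$$
which holds because $1<p<2$. Elsewhere we use $z^p\le1+z^2$. Therefore
$$\int z(t)^2\le C'\,|\{d<2\delta\}|+C'\int_0^t\!\!\int z^2,$$
with $C'$ independent of $\delta$. Apply Gronwall's lemma and let $\delta\to0$ to obtain $w\le0$. Then let $\varepsilon\to0$. ∎

**Proof of Theorem 2.** Put $u^\varepsilon=\underline S\max(u_0,\varepsilon d^{-\alpha})$. By Lemma 6 and Proposition 7, $u^\varepsilon$ lies above every solution with datum $u_0$. By Lemma 5, as $\varepsilon\downarrow0$ it decreases to a large solution $\overline Su_0$ with datum $u_0$. This solution is therefore the largest. By Fatou's lemma, $\overline S$ also satisfies (1).

If $u_0\ge\varepsilon d^{-\alpha}$ in $\Omega$, then $\overline Su_0=\underline Su_0$ by construction, so the large solution is unique. Now every large solution $u$ satisfies $u(s)\ge cs^\beta d^{-\alpha}$, by minimality and Lemma 6. Hence
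$$u(t)=\underline S_{t-s}u(s)=\overline S_{t-s}u(s)\qquad(0<s\le t),\tag{12}$$
and (2) follows from (1). ∎

## 5. Proof of Theorem 3

Let $\mathcal U$ be the set of $u_0\in X$ with $\overline S_tu_0=\underline S_tu_0$ for all $t\ge0$. Uniqueness holds for these data. By (4), $\lambda\,\mathcal U=\mathcal U$ for $\lambda>0$.

**Step 1: a time shift.** By (12), and (1) for $\overline S$,
$$\|(\overline S_tu_0-\underline S_{t+\tau}u_0)^+\|_1\le\|(u_0-\underline S_\tau u_0)^+\|_1.$$
So $u_0\in\mathcal U$ whenever the right side tends to zero with $\tau$. Its integrand tends to zero in measure and is at most $u_0$. Dominated convergence proves (a).

**Step 2: perturbation.** *If $g\in\mathcal U$, and $(u_0-\lambda g)^+$ and $(g-\lambda u_0)^+$ are integrable for every $\lambda>1$, then $u_0\in\mathcal U$.*

Put $u=\overline Su_0$, $v=\underline S(\lambda^2u_0)$ and $h=\lambda g\in\mathcal U$. For $f\in X$ and $M>0$, minimality gives $\underline S(f+M)\le\underline Sf+M$. The same inequality for $\overline S$ follows from its construction. Compare both $u$ and $v$ with $\overline Sh=\underline Sh$, using (1):
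$$\|(u(s)-v(s)-2M)^+\|_1\le\|(u_0-h-M)^+\|_1+\|(h-\lambda^2u_0-M)^+\|_1.$$
The right side tends to zero as $M\to\infty$. So the functions $(u(s)-v(s))^+$ are uniformly integrable on $\Omega$. They tend to zero in measure as $s\to0$, and hence in $L^1(\Omega)$. By (2), $u\le v$. Let $\lambda\downarrow1$, using (4), to get $\overline Su_0\le\underline Su_0$.

For (b), apply this with $g=\max(u_0,\varepsilon d^{-\alpha})\in\mathcal U$, noting that $g-u_0$ is bounded.

**Step 3: power rates.** Let $2r$ be the exterior ball radius, and choose $s_0>0$ with $(N-1)s_0\le(p-1)r$. For $\operatorname{dist}(y,\Omega)>r$ put
$$\varphi_y(x)=c\,\min(|x-y|-r,\,s_0)^{-\gamma}.$$
Where $s=|x-y|-r<s_0$, the sign of $\Delta_p\varphi_y$ is that of
$$\frac{(\gamma+1)(p-1)}s-\frac{N-1}{s+r}\ge0.$$
At $s=s_0$ the radial flux jumps up to zero. So $\varphi_y$ is a stationary subsolution.

The supremum of $\varphi_y$ over rational $y$ is $g=c\min(d,s_0)^{-\gamma}$. Thus $\underline S_\tau g\ge g$ by (10), and $g\in\mathcal U$ by Step 1. Step 2 now gives (c).

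**Step 4: generic data.** Uniqueness on $Q$ holds exactly when
$$\omega(u_0)=\iint_Q\min(1,\overline Su_0-\underline Su_0)$$
vanishes. The zero set of $\omega$ is dense by (b). To see that it is a $G_\delta$, we show that $\omega$ is upper semicontinuous.

Let $a_n\to u_0$ in $X$. Every subsequence has a further subsequence for which $h_n=\sum_{m\ge n}|a_m-u_0|$ belongs to $X$ and decreases to zero. Then
$$\underline S\big((u_0-h_n)^+\big)\le\underline Sa_n\le\overline Sa_n\le\overline S(u_0+h_n).$$
By Lemma 5, the outer terms converge to large solutions with datum $u_0$. These lie between $\underline Su_0$ and $\overline Su_0$. Hence $\limsup\omega(a_n)\le\omega(u_0)$. ∎

## 6. The gap in the published uniqueness proof

The proof of the contraction principle [MP, Theorem 3.6] discards the term
$$\big(A(\nabla u)-A(\nabla v)\big)\cdot\nabla T_k\big((T_hu-T_hv)^+\big),$$
written there in doubled variables, as nonnegative by monotonicity. But on $\{u>h,\ h-k<v<h\}$ this term equals $(A(\nabla v)-A(\nabla u))\cdot\nabla v$. That is negative if, for example, $\nabla u=2\nabla v\ne0$.

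The proof then deduces that, for each fixed $h$,
$$\int_\Omega(u-v)\,1_{\{T_hu>T_hv\}}\,\psi\,dx$$
is nonincreasing in time, for cutoffs $\psi$ equal to $1$ on a sufficiently large compact set. This would imply
$$T_hu(0)\le T_hv(0)\quad\Longrightarrow\quad T_hu\le T_hv\ \text{ a.e. in }Q.\tag{13}$$

**Proposition 8.** Implication (13) is false, even for entropy large solutions with bounded data.

*Proof.* Suppose it holds with $h=1$. For measurable $E\subset\Omega$ and $\lambda>1$, put $v=\underline S1_E$ and $u(t)=\lambda v(\lambda^{p-2}t)$. Then $T_1u(0)=T_1v(0)$.

As $\lambda\to\infty$, we have $v(\lambda^{p-2}t)\to1_E$ in $L^1_{loc}$. So $T_1u\to1$ in measure on $(0,T)\times E$, and (13) forces $T_1v=1$ there.

Take $E_n=\{x\in\Omega:\sin(nx_1)>0\}$ and $v_n=\underline S1_{E_n}$. As in (9), $\nabla T_1v_n$ is bounded in $L^p(Q)$. For a.e. $t$, the function $1-T_1v_n(t)$ vanishes on half of every coordinate cube of side $2\pi/n$ contained in $\Omega$. Poincaré's inequality on these cubes gives $T_1v_n\to1$ in $L^1(Q)$.

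On the other hand, (1) gives
$$\int_\Omega T_1v_n(t)\le\int_\Omega T_1(\underline S_t0)+|E_n|,$$
and $|E_n|\to|\Omega|/2$. Hence $\int_\Omega T_1(\underline S_t0)\ge|\Omega|/2$ for a.e. $t$. This contradicts $\underline S_t0\to0$ in $L^1_{loc}$ as $t\to0$. ∎

Proposition 8 refutes a step of the proof, not the uniqueness statement itself. By (2), that statement is equivalent to
$$\liminf_{t\to0}\|\overline S_tu_0-\underline S_tu_0\|_1=0\quad\text{for every }u_0\in X,$$
which remains unproved here.
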